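\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\gcyl}{g_{cyl}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of Marques' theorem]{A short proof of Marques' theorem on
three-manifolds with positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Marques' theorem that the moduli space of positive
scalar curvature metrics on a closed orientable 3-manifold is path-connected.
Like the original proof, it rests on Perelman's Ricci flow with surgery. The new
observation is that if the region of high curvature is cut along a maximal
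family of necks, then every piece, once capped, is conformal to a closed
manifold of positive Ricci curvature. There is no need to classify the caps or
to determine how the necks and caps fit together.
\end{abstract}

\maketitle

\section{Introduction}

The basic deformation theorem for three-manifolds was proved by R.~Hamilton in
1982:

\begin{thm*}[\cite{Ham82}]
Let $g$ be a metric of positive Ricci curvature on a closed connected
3-manifold. The normalized Ricci flow starting at $g$ has positive Ricci
curvature at all times, and converges smoothly to a metric of constant positive
sectional curvature.
\end{thm*}

If only the scalar curvature $R_g$ is positive, the flow may become singular on
a proper subset. F.~C.~Marques showed that the metric can nevertheless be
deformed to a model. Let $\mathcal R_+(M)$ be the space of metrics of positive
scalar curvature on a closed manifold $M$, with the $C^\infty$ topology. Two
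such metrics are \emph{isotopic} if a path in $\mathcal R_+(M)$ joins them. The
purpose of this paper is to give a short proof of his result.

\begin{mainthm}[Marques \cite{Mar12}]
If $M$ is a closed orientable 3-manifold and $\mathcal R_+(M)$ is nonempty, then
$\mathcal R_+(M)/\Diff(M)$ is path-connected.
\end{mainthm}

The proof gives the same statement for the group $\Diff_+(M)$ of
orientation-preserving diffeomorphisms, a refinement recorded in \cite{BBMM21}.
Since $\Diff_+(S^3)$ is path-connected (J.~Cerf \cite{Cerf68}), we recover the
consequence on which the applications to General Relativity in \cite{Mar12} are
based:

\begin{cor}
The space $\mathcal R_+(S^3)$ is path-connected.
\end{cor}

The analogous statements fail for spheres of many higher dimensions
(\cite{Hit74}, \cite{KS93}).

Marques' proof is a backward induction along the Ricci flow with surgery of
G.~Perelman (\cite{Per02}, \cite{Per03}), in which each surgery is undone by a
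Gromov--Lawson connected sum \cite{GL80}. Most of the work goes into the
components that the flow discards, which are covered by necks and caps. He
returns to Perelman's construction to show that the caps are of three geometric
types, arranges the necks in chains, and interpolates between their
parametrizations. He then treats each topological type and each pair of cap
types, using rotational symmetry and Kuiper's theorem on conformally flat
manifolds.

L.~Bessi\`eres, G.~Besson, S.~Maillot and Marques \cite{BBMM21} extended the
theorem to open manifolds of bounded geometry, using the closed case as an
ingredient. A.~Carlotto and C.~Li \cite{CL19} treated manifolds with boundary.
R.~Bamler and B.~Kleiner \cite{BK19} proved the much stronger result that
$\mathcal R_+(M)$ is contractible. Their proof uses continuous families of
singular Ricci flows and the classification of $\kappa$-solutions.

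We keep Marques' induction and, in essence, his model metrics. We replace the
analysis of the discarded components by one conformal estimate, Proposition
\ref{key}. It says that a piece of bounded size and almost nonnegative
curvature, bounded by necks, becomes conformal to a manifold of positive Ricci
curvature once its ends are closed up. Hamilton's theorem then deals with all
the pieces at once. The estimate does not depend on the topology of the piece or
on the number of its ends. As a result we need no cap types, chains of necks,
interpolation lemmas or case analysis, and we use neither Kuiper's theorem nor
the symmetry of the surgery caps. Our connected sums are also conformal, and for
them the reversal of surgery is immediate.

Beyond textbook material, the proof uses Hamilton's theorem, the existence of
the Ricci flow with surgery as presented by J.~Morgan and G.~Tian \cite{MT07},
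and the classical uniqueness theorems for prime decompositions and spherical
space forms. All of these are also used in \cite{Mar12}. No result of
\cite{Mar12} is assumed.

The individual devices have a history. Spreading positive Ricci curvature by
means of functions of the distance goes back to T.~Aubin \cite{Aub70} and
P.~Ehrlich \cite{Ehr76}, and closing a neck by a conformal factor to Hamilton
\cite{Ham97}. We treat the distance function by E.~Calabi's barriers
\cite{Cal58} and smooth the result by R.~Richberg's method \cite{Ric68} (compare
\cite{GW79}). Conformal connected sums appear in \cite{SY79} and \cite{Kob87},
and sums along graphs in \cite{BBMM21}. Maximal families of necks are familiar
from other surgery arguments, for instance \cite{BHH21}.

Section \ref{outline} is an outline. Section \ref{conformal} contains two
conformal facts. In Section \ref{surgery} we define surgery and prove the main
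estimate, and in Section \ref{sums} we undo surgery by connected sums. Section
\ref{ricci} states what we need from the Ricci flow, and Section \ref{proofs}
proves the Main Theorem.

\section{Outline of the proof of the Main Theorem}\label{outline}

From now on all manifolds are oriented and three-dimensional. They may be
disconnected or empty. Two closed manifolds of positive scalar curvature are
\emph{equivalent}, written $\simeq$, if an orientation-preserving diffeomorphism
carries one metric to a metric isotopic to the other. A \emph{round} manifold is
a closed connected manifold of constant sectional curvature $1$.

We will call a manifold \emph{standard} if it is equivalent to a connected sum
of round manifolds along a graph. A given manifold carries at most one standard
equivalence class, so we must show that every metric of positive scalar
curvature is standard.

Cutting along necks and capping the ends can be reversed by a connected sum. By
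backward induction along the Ricci flow with surgery, it is therefore enough to
show that regions of very high curvature are standard once they are capped. We
cut such a region along a maximal disjoint family of short necks. By maximality
each piece lies in a single canonical neighborhood. At the scale of its
curvature it thus has bounded size, and by the Hamilton--Ivey estimate its
sectional curvature is almost nonnegative.

On such a piece we consider the metric $e^{-2f}g$, where $f$ is the maximum of
the two functions
$$
f_0=\tfrac12e^{-\lambda d},\qquad f_1=\log\cosh(t+3)-\tfrac12 .
$$
Here $d$ is the distance to the boundary, and $t$ is the coordinate along a
boundary neck, which we prolong to infinity. The function $f_0$ makes the Ricci
curvature positive away from the boundary. The function $f_1$ closes each end
into part of a nearly round sphere. Taking the maximum preserves positive Ricci
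curvature, and so Hamilton's theorem applies.

\section{Conformal deformations}\label{conformal}

Let $L_g=-8\Delta_g+R_g$. In dimension three we have $R_{u^4g}=u^{-5}L_gu$ and
\begin{equation}\label{ric}
\Ric_{e^{-2f}g}=\Ric_g+\nabla^2f+(\Delta f)\,g-\big(|df|^2g-df\otimes df\big).
\end{equation}

\begin{prop}\label{convex}
Two conformal metrics of positive scalar curvature on a closed manifold are
isotopic.
\end{prop}

\begin{proof}
The set $\{u>0: L_gu>0\}$ is convex.
\end{proof}

Let $g$ be a smooth metric and $f$ a continuous function. We say that $e^{-2f}g$
has \emph{positive Ricci curvature in the barrier sense} if near each point $x$
there is a smooth function $\phi\le f$ such that $\phi(x)=f(x)$ and
$\Ric_{e^{-2\phi}g}>0$ at $x$. This is a local property of the continuous metric
$e^{-2f}g$. It does not depend on the choice of $g$ in its conformal class.

\begin{lem}\label{smoothing}
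If $M$ is closed and $e^{-2f}g$ has positive Ricci curvature in the barrier
sense, then $g$ is conformal to a smooth metric of positive Ricci curvature.
\end{lem}

\begin{proof}
Given $x$, choose a barrier $\phi$ and a closed coordinate ball $B=\{|y|\le r\}$
centered at $x$ on which $\phi\le f$ and $\Ric_{e^{-2\phi}g}>0$. Add
$a(r^2/2-|y|^2)$ to $\phi$, with $a>0$ so small that the Ricci curvature stays
positive. Now $\phi>f$ at $x$ and $\phi<f$ on $\partial B$. By compactness there
are finitely many such pairs $(B_i,\phi_i)$ and a number $\sigma>0$ such that
the sets $\{\phi_i>f\}\subset B_i$ cover $M$, and $\phi_i<f-2\sigma$ on
$\partial B_i$.

Let $\beta$ be a smooth probability density supported in $[-\sigma,\sigma]$, and
set
$$
F(y)=\int\max_{i:\,y\in B_i}\big(\phi_i(y)+\tau_i\big)\,
\prod_i\beta(\tau_i)\,d\tau_i .
$$
Near $\partial B_i$ the $i$-th entry never attains the maximum. So locally
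$F=m(\phi_{i_1},\dots,\phi_{i_k})$, where $m$ is a mollification of the maximum
function on $\mathbb R^k$. The function $m$ is smooth and convex, and its
partial derivatives $m_i$ are nonnegative with sum $1$. Hence $F$ is smooth, and
$$
dF=\sum m_i\,d\phi_i,\qquad \nabla^2F\ge\sum m_i\nabla^2\phi_i .
$$
The right-hand side of \eqref{ric} is affine and nondecreasing in $\nabla^2f$.
It is concave in $df$, because $|\xi|^2|V|^2-\xi(V)^2$ is a nonnegative
quadratic form in $\xi$ for each vector $V$. Therefore
$\Ric_{e^{-2F}g}\ge\sum m_i\Ric_{e^{-2\phi_i}g}>0$.
\end{proof}

\section{Surgery}\label{surgery}

Let $\gcyl=ds^2+d\theta^2$ on $S^2\times\mathbb R$, where $d\theta^2$ is the
metric of the unit sphere. A \emph{neck} of \emph{scale} $h$ in $(M,g)$ is an
embedding $\psi:S^2\times[-l,l]\to M$ such that
$\|h^{-2}\psi^*g-\gcyl\|_{C^2}<\eps$. We identify a neck with its image, and
call $\{s=0\}$ its \emph{central sphere}. The neck is \emph{short} if $l=3$ and
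\emph{long} if $l=20$. The \emph{middle} $\{|s|\le3\}$ of a long neck is a short
neck.

Fix a cutoff function $0\le\chi(s)\le1$, equal to $1$ near $0$ and supported in
$(-1,1)$. On a neck put
$$
g'=g+\chi\,(h^2\gcyl-g).
$$
The metric $\cosh^{-2}(s)\,\gcyl$ is that of the unit 3-sphere minus two points.
We can therefore fix the universal constant $\eps>0$ so that the following hold
in all short and long necks:
\begin{itemize}
\item[1)] lengths of vectors and the scalar curvature agree with those of
$h^2\gcyl$ to within one percent;
\item[2)] the Ricci curvature is greater than $0.9h^{-2}$ in directions tangent
to the central sphere, and less than $0.1h^{-2}$ in the direction $\partial_s$;
\item[3)] the segment from $g$ to $g'$ consists of metrics of positive scalar
curvature;
\item[4)] both metrics $\cosh^{-2}(s\pm3)\,g'$ have positive Ricci curvature on
$\{|s|\le3\}$.
\end{itemize}

We need only one fact about intersecting necks (compare the appendix of
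\cite{MT07}).

\begin{lem}\label{separate}
If a short neck $N'$ meets the middle of a long neck $N$, then the central
sphere $S'$ of $N'$ lies in the interior of $N$, and separates the two ends of
$N$.
\end{lem}

\begin{proof}
Comparing scalar curvatures at a common point, we see that the scales satisfy
$h'\le1.02h$. Thus $N'$ has diameter less than $10h$. The middle of $N$ is at
distance more than $16h$ from $\partial N$, so $N'$ lies in the interior of $N$.
By (2), the vector field $\partial_s$ of $N$ is nowhere tangent to $S'$. The
projection of $S'\subset S^2\times[-20,20]$ to $S^2$ is then a covering map,
hence a diffeomorphism. So $S'$ is a graph over $S^2$.
\end{proof}

Let $(M,g)$ be closed, of positive scalar curvature, and consider a finite
family of disjoint short necks. Replace $g$ by $g'$ on each neck and cut $M$
along the central spheres. The resulting compact connected manifolds will be
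called \emph{pieces}. Each boundary sphere has a collar $S^2\times[-3,0]$, with
coordinate $t=\pm s$ increasing toward the boundary. Attach $S^2\times[0,\infty)$
to it, and extend $g'$ by $h^2\gcyl$. Finally add a point at $t=\infty$, using
$x=e^{-t}\theta\in\mathbb R^3$ as a coordinate. We obtain a closed manifold
$\hat M$.

Fix a smooth convex function $\rho(t)$ with $\rho=0$ for $t\le0$ and
$\rho'=\tanh t$ for $t\ge1$, and put $\hat g=e^{-2\rho}g'$. Since
\begin{equation}\label{stereo}
\gcyl=|x|^{-2}dx^2,\qquad \cosh^{-2}(t)\,\gcyl=4(1+|x|^2)^{-2}dx^2,
\end{equation}
the metric $\hat g$ is smooth on $\hat M$, and has constant positive curvature
near the added points. On the attached cylinders its scalar curvature is
$h^{-2}e^{2\rho}(2+4\rho''-2\rho'^2)>0$. We say that $(\hat M,\hat g)$ is
obtained by \emph{surgery} on the given necks.

If $W$ is a union of pieces, $\hat W$ denotes the corresponding union of
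components of $(\hat M,\hat g)$. In particular $\hat W$ is defined for any
compact domain $W\subset M$ whose boundary, possibly empty, consists of the
central spheres of disjoint short necks. It depends continuously on the
restriction of $g$ to $W$. Surgeries on disjoint necks can be performed one
after another with the same result.

The next proposition is the main step of the proof.

\begin{prop}\label{key}
For every $C\ge1$ there is $\eta=\eta(C)>0$ with the following property. Let $d$
be the distance in $(M,g)$ to the union of the central spheres, and let $X$ be a
piece with nonempty boundary. Suppose that on $X$ we have
$$
R_g\le C,\qquad d\le C,\qquad \sec_g\ge-\eta .
$$
Then $\hat X$ is conformal to a manifold of positive Ricci curvature.
\end{prop}

\begin{proof}
Set $\delta=C^{-1/2}$, $\lambda=10\coth\delta$ and $\eta=e^{-\lambda C}$. Let
$X'$ be $X$ with the collars $\{t>-1\}$ removed, so that $g'=g$ near $X'$. By
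(1), every neck bounding $X$ has scale $h>1.4\,\delta$. Hence $d>\delta$ on $X'$.

\smallskip
{\it Claim.} If $f_0=\frac12e^{-\lambda d}$, then $e^{-2f_0}g$ has positive
Ricci curvature in the barrier sense at every point $x\in X'$.

\smallskip
Take a shortest geodesic from $x$ to the central spheres. It stays in $X$. Let
$y$ be its point at distance $\delta$ from $x$, and put
$b=d(y)+\operatorname{dist}(y,\cdot)$. Then $b\ge d$, with equality at $x$. The
geodesic minimizes beyond $y$, so $x$ and $y$ are not cut points of each other,
and $b$ is smooth near $x$. Since $\sec_g\ge-1$ along the geodesic, Hessian
comparison gives $\nabla^2b\le(\coth\delta)\,g=\frac\lambda{10}g$ at $x$.

The function $\phi=\frac12e^{-\lambda b}$ satisfies $\phi\le f_0$, with equality
at $x$. At $x$ we have $|db|=1$ and $\frac12\eta\le\phi\le\frac12$, and
therefore
$$
\nabla^2\phi\ge\lambda^2\phi\,\big(db\otimes db-\tfrac1{10}g\big),\qquad
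\Delta\phi\ge\tfrac7{10}\lambda^2\phi,\qquad
|d\phi|^2\le\tfrac12\lambda^2\phi .
$$
Since $\Ric_g\ge-2\eta g$ and $\lambda\ge10$, formula \eqref{ric} gives
$$
\Ric_{e^{-2\phi}g}\ge
\Big(-2\eta+\big(-\tfrac1{10}+\tfrac7{10}-\tfrac12\big)\lambda^2\phi\Big)g
\ge3\eta\,g
$$
at $x$. This proves the claim.

\smallskip
On each end $S^2\times[-3,\infty)$ put $f_1=\log\cosh(t+3)-\frac12$. By (4), the
metric $e^{-2f_1}g'$ has positive Ricci curvature for $t\le0$. For $t\ge0$ it
has constant positive curvature, and by \eqref{stereo} it extends smoothly over
the added point. Define
$$
f=\begin{cases}
f_1&\text{where }t\ge-1,\\
\max(f_0,f_1)&\text{where }-3\le t\le-1,\\
f_0&\text{elsewhere.}
\end{cases}
$$
At $t=-3$ we have $f_1<0<f_0$, and at $t=-1$ we have $f_1>0.8>f_0$. So
$e^{-2f}g'$ is a continuous metric on $\hat X$, conformal to $\hat g$. At each
point, a barrier for whichever of $f_0,f_1$ equals $f$ there is also a barrier
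for $f$. Thus $e^{-2f}g'$ has positive Ricci curvature in the barrier sense, and
Lemma \ref{smoothing} applies.
\end{proof}

\section{Connected sums}\label{sums}

Let $(M,g)$ be closed, of positive scalar curvature, and let $P\subset M$ be a
finite set divided into pairs. These data determine a graph, possibly with loops
and multiple edges. Its vertices are the components of $M$ and its edges are the
pairs. At each $p\in P$ choose positively oriented coordinates $x$, centered at
$p$, with $g=dx^2$ at $p$. Writing $x=e^{-t}\theta$ turns a punctured
neighborhood of $p$ into a cylindrical end, on which $|x|^{-2}g\to\gcyl$ in
$C^2$ as $t\to\infty$.

Call a smooth function $u>0$ on $M\setminus P$ \emph{admissible} if $L_gu>0$,
and if on the end at each $p$ the function $|x|^{1/2}u$ converges in $C^2$ to a
constant $a_p>0$, which is the same for the two points of a pair. The admissible
functions form a convex set.

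This set is nonempty. Let $w=\zeta(|x|)\,|x|^{-1/2}$ in the coordinate
neighborhoods and $w=0$ elsewhere, where $\zeta\ge0$ is a cutoff function of
small support that equals $1$ near $0$. Near $P$ we have
$$
L_gw=\big(2+O(|x|)\big)\,|x|^{-5/2},
$$
so $L_gw$ is bounded below on $M\setminus P$. Hence $L_g(A+w)=AR_g+L_gw>0$ for
every large constant $A$, and $A+w$ is admissible with $a_p=1$.

If $u$ is admissible, then $u^4g$ has positive scalar curvature and converges to
$a_p^4\gcyl$ on the end at $p$. For each pair choose a number $\ell$. On its two
ends use a fixed cutoff function of $t-\ell$ to interpolate linearly from $u^4g$
to $a_p^4\gcyl$ in the region $\ell-2\le t\le\ell-1$. Delete $\{t>\ell\}$, and
identify $(\theta,\ell)$ on one end with $(-\theta,\ell)$ on the other. The
result is a closed oriented manifold, and for all sufficiently large values of
$\ell$ its scalar curvature is positive. We call it the \emph{sum} of $(M,g)$
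along the graph. The sum of two connected manifolds along a single edge is
written $Z\#Z'$.

\begin{prop}\label{sum}
\
\begin{itemize}
\item[a)] Up to equivalence, the sum depends only on the graph and on the
equivalence classes of its vertices.
\item[b)] Up to equivalence, the sum can be formed one edge at a time, in any
order.
\item[c)] If $Z$ is conformally flat near some point and $S^3$ is round, then
$Z\#S^3\simeq Z$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Along a smooth compact path of data $(g,P,x,u,\ell)$ the glued manifolds
form a smooth bundle over an interval. Such a bundle is trivial, so if they all
have positive scalar curvature, they are all equivalent. It follows that the
class of the sum does not depend on the large numbers $\ell$. Nor does it depend
on $u$, since along a segment of admissible functions the convergence on the
ends is uniform.

Now consider two choices of $(g,P,x)$, with isotopic metrics and with
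corresponding points in the same components. They are joined by a piecewise
smooth path. Indeed, we can move the metric, the points (keeping them distinct)
and the positive orthonormal coframes $dx$ at the points. Two coordinate systems
with the same differential at $p$ are then joined by a segment of coordinate
systems on a smaller neighborhood. By compactness, a single choice of $\zeta$,
$A$ and $\ell$ works along the whole path, with $u=A+w$.

(b) Divide the pairs into two groups $P_1$ and $P_2$, and write $w=w_1+w_2$
accordingly, with disjoint supports. Take $A$ large and form the sum at $P_1$
using $A+w_1$. Its metric equals $A^4g$ on the support of $w_2$. Next form the
sum at $P_2$, using the coordinates $A^2x$ and the admissible function
$1+w_2/A$. The result is the sum at $P$ formed with $A+w$.

(c) Choose conformal coordinates $x$ on $Z$ and stereographic coordinates $x'$
on $S^3$. The interpolation then preserves the conformal class. So conformally
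$Z\#S^3$ is obtained from $Z$ by replacing the ball $\{|x|<e^{-\ell}\}$ with
$\{|x'|>e^{-\ell}\}\cup\{\infty\}$, attached by the M\"obius map
$x=-e^{-2\ell}x'/|x'|^2$. This map is a conformal diffeomorphism from the second
ball onto the first. Hence $Z\#S^3$ is conformally diffeomorphic to $Z$, and
Proposition \ref{convex} applies.
\end{proof}

\begin{lem}\label{undo}
Let $(\hat M,\hat g)$ be obtained from $(M,g)$ by surgery. Pair the two points
that were added for each neck. Then $(M,g)$ is equivalent to the resulting sum
of $(\hat M,\hat g)$.
\end{lem}

\begin{proof}
Use the coordinates $x=c\,e^{-s}\theta$ and $x=-c\,e^{s}\theta$ at the two
points. The sign and size of the constant $c$ can be chosen so that both are
positively oriented and $\hat g=dx^2$ at both points. The function
$u=e^{\rho/2}$ is admissible, and $u^4\hat g=g'$ is exactly cylindrical on the
ends. The sum is therefore $(M,g')$ with a cylinder of radius $h$ inserted at
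each central sphere. Shrinking these cylinders to length zero gives $(M,g')$,
and $g'$ is isotopic to $g$ by (3).
\end{proof}

\section{Ricci flow with surgery}\label{ricci}

We follow the conventions of \cite{MT07}. An \emph{$\eps_0$-neck centered at
$x$} is an open set parametrized by $S^2\times(-1/\eps_0,1/\eps_0)$, with $x$ on
the central sphere, on which $R(x)g$ is $\eps_0$-close in $C^{[1/\eps_0]}$ to
the cylinder of scalar curvature one. A \emph{$(C_0,\eps_0)$-canonical
neighborhood} of $x$ is one of the following:
\begin{itemize}
\item[(i)] an $\eps_0$-neck centered at $x$;
\item[(ii)] a cap, which is the union of a compact connected domain containing
$x$ and an $\eps_0$-neck attached along its boundary sphere;
\item[(iii)] a closed component of positive sectional curvature (a
$C_0$-component or an $\eps_0$-round component).
\end{itemize}
In each case, after rescaling so that $R(x)=1$, the diameter and the scalar
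curvature of the neighborhood are at most a constant $C=C(C_0,\eps_0)\ge1$. The
definitions in \cite[Chapter 9]{MT07} contain further conditions, which we will
not need.

The following is Perelman's existence theorem in the case of positive scalar
curvature. See \cite[\S\S4, 5 and 6.1]{Per03} and \cite[Chapter 15]{MT07},
especially Theorem 15.9 and Corollary 15.10.

\begin{thm}\label{perelman}
For every sufficiently small $\eps_0>0$ there is $C_0$ with the following
property. Let $(M,g)$ be closed, of positive scalar curvature, with $g$ rescaled
by a large constant. For every sufficiently large $\Lambda$ there are times
$0=t_0<\dots<t_{j+1}$ and Ricci flows $(M_i,g_i(t))$, $t\in[t_i,t_{i+1})$,
$0\le i\le j$, on closed manifolds, with $(M_0,g_0(0))=(M,g)$ and
$M_{j+1}=\emptyset$, such that:
\begin{itemize}
\item[a)] $R>0$ everywhere, and $R\ge2\nu(\log\nu-3)$ wherever the least
sectional curvature $-\nu$ is negative;
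\item[b)] every point with $R\ge\Lambda$ has a $(C_0,\eps_0)$-canonical
neighborhood in its time slice;
\item[c)] as $t\to t_{i+1}$ the metrics $g_i(t)$ converge smoothly on a compact
domain $K_i\subset M_i$, possibly empty. The boundary spheres of $K_i$ have
disjoint collars in $K_i$, each of which is half of an $\eps_0$-neck for the
limit metric. The manifold $M_{i+1}$ is obtained by attaching a 3-ball to each
boundary sphere of $K_i$, and $g_{i+1}(t_{i+1})$ agrees with the limit metric on
$K_i$;
\item[d)] $R\ge\Lambda$ on these collars and outside $K_i$, both in
$(M_{i+1},g_{i+1}(t_{i+1}))$ and in $(M_i,g_i(t))$ for $t$ close to $t_{i+1}$.
\end{itemize}
\end{thm}

{\bf Remark:} We indicate how $\Lambda$ is related to the usual parameters. The
flow is extinct by time $3/(2\min R_g)$. Until then the canonical neighborhood
scale $r$ has a positive lower bound, which gives (b). The surgery parameter
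$\delta$ may be taken arbitrarily small without changing $r$. The domain $K_i$
is the continuing region, and it contains every point at which the limiting
scalar curvature is at most $(\delta r)^{-2}$. The surgery necks and caps have
scalar curvature comparable to $h^{-2}$, where $h\le\delta^2r$. So (d) holds
when $\delta$ is small. Its uniformity in $t$ comes from the estimate
$|\partial_tR|\le C_0R^2$ at points with canonical neighborhoods.

\smallskip
We now fix the constants. Choose $\eps_0$ so small that each half of an
$\eps_0$-neck contains a long neck, as a product subregion disjoint from the
central sphere. This determines $C_0$ and $C$. Let $\eta=\eta(C)$ be given by
Proposition \ref{key}.

Call a point $x$ \emph{controlled} if it lies in a compact connected domain $U$
with the following properties:
\begin{itemize}
\item[A)] after rescaling so that $R(x)=1$, the set $U$ has diameter at most
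$C$, and $R\le C$ and $\sec\ge-\eta$ on $U$;
\item[B)] either $U$ is a closed component of positive sectional curvature, or
$\partial U\ne\emptyset$ and the components of $\partial U$ have disjoint
collars in $U$ that are long necks not containing $x$.
\end{itemize}

\begin{lem}\label{controlled}
If $\Lambda$ is large enough in Theorem \ref{perelman}, then every point with
$R\ge\Lambda$ is controlled.
\end{lem}

\begin{proof}
Take a canonical neighborhood of $x$. In case (i) let $U$ consist of a long neck
in each half, together with the region between them. In case (ii) let $U$
consist of a long neck in the $\eps_0$-neck, together with the compact region of
the cap that it cuts off. In case (iii) let $U$ be the whole component.

Only the bound on the sectional curvature needs proof. Suppose that
$\nu>\eta R(x)$ somewhere in $U$. Since $R\le CR(x)$ on $U$, property (a) gives
$C\ge2\eta\,(\log(\eta\Lambda)-3)$. This is false for large $\Lambda$.
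\end{proof}

\section{Proof of the Main Theorem}\label{proofs}

A closed manifold of positive scalar curvature is \emph{standard} if it is
equivalent to the sum, along some graph, of a disjoint union of round manifolds.
These sums play the role of the canonical metrics of \cite{Mar12}. The empty
manifold is standard, and a manifold is standard if and only if all its
components are. By Proposition \ref{sum}(a) and (b), any sum of a standard
manifold is standard.

The following uniqueness argument is the one used in \cite{Mar12}.

\begin{lem}\label{unique}
Any two standard metrics on a closed connected manifold $Z$ are equivalent.
\end{lem}

\begin{proof}
By Proposition \ref{sum}(a) and (b), the operation $\#$ is commutative and
associative on equivalence classes. Consider a sum of round manifolds
$Y_1,\dots,Y_n$ along a connected graph. If we sum the edges of a spanning tree
first, we obtain $Y_1\#\cdots\#Y_n$, and the remaining $k$ edges become loops.
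By Proposition \ref{sum}(c) we may assume that no $Y_i$ is a sphere, unless
$n=1$. The class of the sum is determined by $k$ and by the oriented isometry
types of the $Y_i$.

As an oriented manifold, $Z$ is the connected sum of the $Y_i$ and of $k$ copies
of $S^2\times S^1$. By J.~Milnor's theorem \cite{Mil62}, the prime summands of
$Z$ are unique up to order and orientation-preserving diffeomorphism. So $Z$
determines $k$ and the oriented diffeomorphism types of the $Y_i$. Finally,
diffeomorphic round manifolds are isometric (G.~de~Rham \cite{deR50}), and a
round manifold with an orientation-reversing diffeomorphism has an
orientation-reversing isometry (see \cite[\S1]{McC02} for both facts). Hence $Z$
determines the oriented isometry types of the $Y_i$.
\end{proof}

\begin{prop}\label{high}
Let $(M,g)$ be closed, of positive scalar curvature. Let $W\subset M$ be a
compact domain whose boundary consists of the central spheres of disjoint short
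necks. If every point of $W$ is controlled, then $\hat W$ is standard.
\end{prop}

\begin{proof}
Since $R_g$ is bounded above, the volumes of short necks in $M$ have a positive
lower bound. So the given necks belong to a finite maximal family of disjoint
short necks in $M$. Perform surgery on all of them. By Lemma \ref{undo},
$\hat W$ is equivalent to a sum of the manifolds $\hat X$, where $X$ runs over
the pieces contained in $W$. It suffices to show that each $\hat X$ is
equivalent to a round manifold.

Pick an interior point $x$ of $X$, and let $U$ be as in (A) and (B). We claim
that $X\subset U$. This is clear if $U$ is a closed component. Otherwise, by
maximality, the middle of each long collar of $U$ meets a neck of the family. By
Lemma \ref{separate}, the central sphere of that neck lies in the collar and
separates its two ends. These spheres, one for each collar, bound a domain in
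$U$ that contains $x$. The interior of $X$ is connected and disjoint from them,
so it lies in this domain. This proves the claim.

If $\partial X=\emptyset$, then $\hat X=X=U$ has positive sectional curvature.
If $\partial X\neq\emptyset$, then by (A) the hypotheses of Proposition
\ref{key} hold after rescaling. In both cases $\hat X$ is conformal to a
manifold of positive Ricci curvature. By Proposition \ref{convex} and Hamilton's
theorem, it is equivalent to a round manifold.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We may assume that $M$ is connected, and we fix an orientation. By Lemma
\ref{unique}, it is enough to show that every $g\in\mathcal R_+(M)$ is standard.
Rescaling is an isotopy, so we may apply Theorem \ref{perelman}, with $\Lambda$
as in Lemma \ref{controlled}.

We prove by backward induction on $i$ that $(M_i,g_i(t_i))$ is standard. This
holds for the empty manifold $M_{j+1}$. Suppose that it holds for $M_{i+1}$.
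Choose a short neck, for the limit metric, inside each collar of $K_i$. Let
$K\subset K_i$ be the domain obtained by cutting off the collars at the central
spheres of these necks. Let $W^+$ and $W^-$ be the closures of the complement of
$K$ in $M_{i+1}$ and in $M_i$, respectively.

\smallskip
{\it Claim.} The manifold $\hat K$, formed with the limit metric, is standard.

\smallskip
By Theorem \ref{perelman}(d), every point of $W^+$ is controlled for the metric
$g_{i+1}(t_{i+1})$. So $\hat W^+$ is standard by Proposition \ref{high}. Each
component of $W^+$ is a ball, so each component of $\hat W^+$ is a 3-sphere. By
Lemma \ref{unique} it is equivalent to the round one. Lemma \ref{undo} now shows
that $(M_{i+1},g_{i+1}(t_{i+1}))$ is equivalent to a sum of $\hat K$ with round
spheres, each attached by a single edge. Since $\hat K$ is conformally flat near
its added points, Proposition \ref{sum} gives
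$\hat K\simeq(M_{i+1},g_{i+1}(t_{i+1}))$. The claim follows from the induction
hypothesis.

\smallskip
For $t$ close to $t_{i+1}$ the chosen necks are also short necks for $g_i(t)$,
with the same scales. As $t\to t_{i+1}$, the metric on $\hat K$ formed with
$g_i(t)$ converges to the one in the claim. The two are therefore isotopic for
$t$ close to $t_{i+1}$, and so the former is standard too. For such $t$ every
point of $W^-$ is controlled, again by Theorem \ref{perelman}(d). Thus
$\hat W^-$ is standard by Proposition \ref{high}.

By Lemma \ref{undo}, $(M_i,g_i(t))$ is equivalent to a sum of
$\hat K\sqcup\hat W^-$, and hence it is standard. The Ricci flow on $[t_i,t]$ is
an isotopy, so $(M_i,g_i(t_i))$ is standard. This completes the induction, and
the case $i=0$ proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aub70} T.~Aubin. M\'etriques riemanniennes et courbure.
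{\em J. Differential Geom.}, 4:383--424, 1970.

\bibitem{BK19} R.~Bamler and B.~Kleiner. Ricci flow and contractibility of
spaces of metrics. arXiv:1909.08710, 2019.

\bibitem{BBMM21} L.~Bessi\`eres, G.~Besson, S.~Maillot and F.~C.~Marques.
Deforming 3-manifolds of bounded geometry and uniformly positive scalar
curvature. {\em J. Eur. Math. Soc.}, 23:153--184, 2021.

\bibitem{BHH21} R.~Buzano, R.~Haslhofer and O.~Hershkovits. The moduli space of
two-convex embedded spheres. {\em J. Differential Geom.}, 118:189--221, 2021.

\bibitem{Cal58} E.~Calabi. An extension of E.~Hopf's maximum principle with an
application to Riemannian geometry. {\em Duke Math. J.}, 25:45--56, 1958.

\bibitem{CL19} A.~Carlotto and C.~Li. Constrained deformations of positive
scalar curvature metrics. arXiv:1903.11772, 2019.

\bibitem{Cerf68} J.~Cerf. {\em Sur les diff\'eomorphismes de la sph\`ere de
dimension trois $(\Gamma_4=0)$}. Lecture Notes in Math. 53, Springer, 1968.

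\bibitem{deR50} G.~de~Rham. Complexes \`a automorphismes et hom\'eomorphie
diff\'erentiable. {\em Ann. Inst. Fourier}, 2:51--67, 1950.

\bibitem{Ehr76} P.~Ehrlich. Metric deformations of curvature. I. Local convex
deformations. {\em Geom. Dedicata}, 5:1--23, 1976.

\bibitem{GW79} R.~Greene and H.~Wu. $C^\infty$ approximations of convex,
subharmonic, and plurisubharmonic functions.
{\em Ann. Sci. \'Ecole Norm. Sup.}, 12:47--84, 1979.

\bibitem{GL80} M.~Gromov and H.~B.~Lawson, Jr. The classification of simply
connected manifolds of positive scalar curvature.
{\em Ann. of Math.}, 111:423--434, 1980.

\bibitem{Ham82} R.~Hamilton. Three-manifolds with positive Ricci curvature.
{\em J. Differential Geom.}, 17:255--306, 1982.

\bibitem{Ham97} R.~Hamilton. Four-manifolds with positive isotropic curvature.
{\em Comm. Anal. Geom.}, 5:1--92, 1997.

\bibitem{Hit74} N.~Hitchin. Harmonic spinors. {\em Adv. Math.}, 14:1--55, 1974.

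\bibitem{Kob87} O.~Kobayashi. Scalar curvature of a metric with unit volume.
{\em Math. Ann.}, 279:253--265, 1987.

\bibitem{KS93} M.~Kreck and S.~Stolz. Nonconnected moduli spaces of positive
sectional curvature metrics. {\em J. Amer. Math. Soc.}, 6:825--850, 1993.

\bibitem{Mar12} F.~C.~Marques. Deforming three-manifolds with positive scalar
curvature. {\em Ann. of Math.}, 176:815--863, 2012.

\bibitem{McC02} D.~McCullough. Isometries of elliptic 3-manifolds.
{\em J. London Math. Soc.}, 65:167--182, 2002.

\bibitem{Mil62} J.~Milnor. A unique decomposition theorem for 3-manifolds.
{\em Amer. J. Math.}, 84:1--7, 1962.

\bibitem{MT07} J.~Morgan and G.~Tian. {\em Ricci flow and the Poincar\'e
conjecture}. Clay Mathematics Monographs 3, Amer. Math. Soc., 2007.

\bibitem{Per02} G.~Perelman. The entropy formula for the Ricci flow and its
geometric applications. arXiv:math/0211159, 2002.

\bibitem{Per03} G.~Perelman. Ricci flow with surgery on three-manifolds.
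arXiv:math/0303109, 2003.

\bibitem{Ric68} R.~Richberg. Stetige streng pseudokonvexe Funktionen.
{\em Math. Ann.}, 175:257--286, 1968.

\bibitem{SY79} R.~Schoen and S.-T.~Yau. On the structure of manifolds with
positive scalar curvature. {\em Manuscripta Math.}, 28:159--183, 1979.

\end{thebibliography}

\end{document}
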